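\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\plog}{\log^{\Oh(1)} n}
\newcommand{\para}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{Fast Retrieval with Polylogarithmic Redundancy\\ using Slack Recycling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{retrieval} data structure stores an $r$-bit value for each of $n$ keys and may
answer arbitrarily on other keys. Its \emph{redundancy} is the space it uses beyond $nr$
bits. Bumped ribbon retrieval (BuRR) is built in near-linear time, but its redundancy is
$n/\plog$. Data structures with the optimal trade-off between redundancy and query time are
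also known, but not with near-linear construction time.

We obtain both for word-size values, $\log_2 n\le r=\Oh(\log n)$. For every $t\le\log n$ we
achieve query time $\Oh(t)$ and redundancy $\Oh(n2^{-t})+\plog$, which matches the
cell-probe lower bound up to the additive term. Construction takes expected time $\Oh(nt)$,
or $\Oh(n(\log\log n)^3)$ given tables for finite field arithmetic. With such tables and
time $n\plog$, the redundancy can be lowered to $\Oh(\log\log n)$ words. For all
$r=\Oh(\log n)$ and at the running times of BuRR with ribbon width $w$, the overhead drops
from $\Oh(\frac{\log w}{rw^2})$ to $2^{-w}+n^{-\Omega(1)}$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $S$ be a set of $n$ keys from a universe $\mathcal U$ and let $f:S\to\{0,1\}^r$. A
\emph{retrieval data structure} returns $f(x)$ when queried with $x\in S$. Nothing is
required for $x\notin S$. At least $nr$ bits are needed. If $nr+R$ bits are used, we call
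$R$ the \emph{redundancy} and $R/(nr)$ the \emph{overhead}. We set out from the main theorem
of Dillinger, H\"ubschle-Schneider, Sanders and Walzer \cite{DHSW}; see \cite{JACM} for the
journal version of their work.

\begin{theorem}[{\cite[Theorem 2]{DHSW}}]\label{thm:burr}
For $w=\Oh(\log n)$ and $r=\Oh(w)$, BuRR attains overhead $\Oh(\frac{\log w}{rw^2})$,
answers queries in time $\Oh(1+\frac{rw}{\log n})$ and is built in expected time $\Oh(nw)$.
\end{theorem}

We use the same model: a word RAM with words of $\Omega(\log n)$ bits and free access to
fully random hash functions. Query times are worst case, $n$ is sufficiently large, and
logarithms are binary.\footnote{A construction that fails or exceeds its space bound starts
over with fresh hash functions. We charge for storing the number of the successful attempt.
This takes $\Oh(\log n)$ bits except with probability $2^{-\Omega(n)}$.}
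Our technique, \emph{slack recycling}, keeps both running times and makes the overhead decay
exponentially in $w$.

\begin{theorem}\label{thm:main}
For all $r,w=\Oh(\log n)$ there is an $r$-bit retrieval data structure with expected
construction time $\Oh(nw)$ and query time $\Oh(1+\frac{rw}{\log n})$ that occupies at most
\[
  (1+2^{-w})\,nr\;+\;(1+n/2^r)^{0.81}\plog\quad\text{bits.}
\]
\end{theorem}

The main point is that the second term is polylogarithmic once $r\ge\log n$, for instance
when the values are pointers or ranks. For such $r$, \emph{the construction time
$\Oh(n\log n)$ and query time $\Oh(\log n)$ of Theorem~\ref{thm:burr} suffice for
redundancy $\plog$, in place of $\Oh(n\log\log n/\log^2 n)$.} Large $r$ is also the regime
that the conclusion of \cite{DHSW} singles out for further work.

Hu, Kuszmaul, Liang, Yu, Zhang and Zhou \cite{HKLYZZ} proved that $t$ probes to words of
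$\Theta(\log n)\ge r$ bits force redundancy $\lfloor ne^{-\Oh(t\log n/r)}\rfloor$ when
$2n\le|\mathcal U|\le n^{\Oh(1)}$, even with free randomness. For long values we reach every
point of this curve, up to the additive term and a constant factor in $t$. Construction
becomes faster if we allow \emph{field tables}. These are lookup tables of $n^\varepsilon$
bits, for any constant $\varepsilon>0$, that serve arithmetic in $\F_{2^r}$, depend only on
$n$ and $r$, and are not counted as space. All other tables are counted.

\begin{theorem}\label{thm:long}
Let $\log n\le r=\Oh(\log n)$ and $1\le t\le\log n$. Redundancy $\Oh(n2^{-t})+\plog$ and
query time $\Oh(t)$ can be achieved with expected construction time $\Oh(nt)$. With field
tables they can be achieved with expected construction time $\Oh(n(\log\log n)^3)$.
\end{theorem}

At the price of further logarithmic factors in the construction time, the additive term
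shrinks to a few words.

\begin{theorem}\label{thm:few}
Let $\log n\le r=\Oh(\log n)$ and $2\le T\le n^{1/10}$. With field tables, redundancy
$\Oh(\log n\cdot\log\frac{\log n}{\log T})$ and query time $\Oh(\log n)$ can be achieved with
expected construction time $nT\plog$.
\end{theorem}

This gives redundancy $\Oh(\log n\log\log n)$ in time $n\plog$, and $\Oh(\log n)$ in time
$n^{1+\varepsilon}$. Table~\ref{tab} compares the bounds with earlier ones.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
 & $t_{\mathrm{construct}}$ & $t_{\mathrm{query}}$ & redundancy in bits\\
\midrule
perfect hashing \cite{HT} & $\Oh(n)$ & $\Oh(1)$ & $\Oh(n)$\\
\cite{DW} with shard size $C$ & $\Oh(nC^2)$ & $\Oh(\log n)$ & $\Oh(n\log^2n/C)$\\
BuRR \cite{DHSW} & $\Oh(n\log n)$ & $\Oh(\log n)$ & $\Oh(n\log\log n/\log^2n)$\\
\cite[Theorem 1.1]{HKLYZZ} & not stated & $\Oh(t)$ & $\Oh(n2^{-t}+\log^2n)$\\
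\midrule
Theorem~\ref{thm:long} & $\Oh(nt)$ & $\Oh(t)$ & $\Oh(n2^{-t})+\plog$\\
Theorem~\ref{thm:long}$^\dagger$ & $\Oh(n(\log\log n)^3)$ & $\Oh(t)$ & $\Oh(n2^{-t})+\plog$\\
Theorem~\ref{thm:few}$^\dagger$ & $n\plog$ & $\Oh(\log n)$ & $\Oh(\log n\log\log n)$\\
\bottomrule
\end{tabular}
\caption{Retrieval for $\log n\le r=\Oh(\log n)$. Rows marked $\dagger$ use field tables.}
\label{tab}
\end{table}

\para{Approximate membership.}
Storing a random $r$-bit fingerprint for each key yields a static filter with false positive
rate $2^{-r}$ \cite{DP,Porat}. All three theorems therefore hold for filters too.

\para{What we do not achieve.}
One would like redundancy $\Oh(\log n)$, optimal query time and construction time $\Oh(n)$
for every $r$. For long values we miss this by the factors shown above. For short values,
such as $r=1$, our additive term is polynomial. The results are asymptotic: our proof of
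Theorem~\ref{thm:main} has large constants and gives an exponent close to $30$ on the
logarithm.

\para{Outline.}
Section~\ref{s:prelim} fixes terminology, Section~\ref{s:idea} explains the ideas and
Section~\ref{s:related} discusses their origins. Sections~\ref{s:rs} and~\ref{s:ds} give the
construction. Theorem~\ref{thm:main} is proved in Section~\ref{s:analysis}, and
Theorems~\ref{thm:long} and~\ref{thm:few} in Section~\ref{s:long}.

\section{Linear Algebra Based Retrieval and Stuck Cells}\label{s:prelim}

A \emph{cell} holds $r$ bits, viewed as an element of $\F=\F_{2^r}$ with addition $\oplus$.
A \emph{block} is an array $Z_1,\dots,Z_m$ of cells. Each key $x$ is hashed to a block and
to a uniformly random row $c(x)\in\{0,1\}^m$, and demands
$\bigoplus_j c_j(x)Z_j=f(x)$. We insert the equations of a block one by one into a row
echelon form. A key whose row reduces to zero is \emph{dropped}, and the others are
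\emph{retained}.

Cell $j$ is \emph{stuck} if some row of the echelon form has its leftmost $1$ in column $j$.
Otherwise it is \emph{free}. Equivalently, cell $j$ is free if column $j$ of the block's
matrix lies in the span of the columns before it. If we fill the cells in the order
$m,m-1,\dots,1$, then a free cell may receive any value, while back substitution dictates
the value of a stuck cell. There are as many stuck cells as retained keys. The free cells
are the slack that we want to recycle.

We use two standard tools. For $s\le n$ integers below $n^3$, a minimal perfect hash
function with $\Oh(s+\log n)$ bits and constant evaluation time can be built in expected
time $\Oh(s+\log n)$ \cite{HT}. It applies to subsets of $S$ after hashing $S$ injectively
below $n^3$. Also, interpolation and evaluation of polynomials of degree less than $M$ at up
to $M$ points take $\Oh(M\log^3M)$ field operations \cite[Chapters 8 and 10]{GG}.

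The first tool lets us tolerate a few wrong answers.

\begin{lemma}\label{lem:repair}
Suppose a data structure is correct on $S\setminus S'$ for a known set $S'\subseteq S$, and
let $w=\Oh(\log n)$. It can be made correct on $S$ in expected time $\Oh(n)$, adding
$\Oh(1)$ query time and an expected $\Oh(|S'|(w+r)+4^{-w}nr+\log n)$ bits.
\end{lemma}
\begin{proof}
Store fresh $2w$-bit fingerprints of the keys in $S'$ in a table indexed by a minimal
perfect hash function. Call a key \emph{flagged} if it finds its own fingerprint there. All
keys in $S'$ are flagged, and any other key is flagged with probability at most $4^{-w}$.
Store the values of all flagged keys of $S$ in a second such table, and answer flagged
queries from it.
\end{proof}

\section{Slack Recycling}\label{s:idea}

BuRR avoids free cells by overloading the table and recording which keys were bumped. That
record costs some bits per bucket. We leave the free cells in place and store other data in
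them, without recording where they are.

\para{Ports.}
A \emph{port} is a linear combination of at most three stored cells at known addresses. If
the construction can give a set of ports any desired values, their \emph{targets}, then
these ports serve as additional memory.

Consider one column across $M\le 2^r$ blocks, with $\varphi$ free cells. View its contents
as the values of a polynomial of degree less than $M$. Wherever the free cells are, they can
be chosen so that the top $\varphi$ coefficients take any desired values. A reader needs to
know only the number $\varphi$. However, each coefficient depends on the whole column.

\para{Gates that store data.}
We therefore store every intermediate value of a circuit that computes the coefficients. For
a gate $y=x\oplus x'$ we do not insist that $y\oplus x\oplus x'$ be zero. We make this
expression a port. Its target is known in advance and only shifts the outputs of the circuit
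by a known amount. Each gate thus adds one cell and one port, and costs no space as long as
we have data to put into the port.

\para{Layers.}
Most cells of a block are almost always stuck, so the circuit need not read them. These
\emph{main} cells supply the data. We arrange the blocks in layers of doubling size and keep
main cells of each layer in the ports of the next larger one. Ports never read main cells,
so a query passes through at most one level of indirection.

\para{Analysis outline.}
The difficulty is that the circuit must have fewer gates than there are main cells. A fast
Fourier transform is too large by a logarithmic factor. We first apply steps of the polar
transform, which separate free from stuck cells, and stop on any part that is almost pure.
Purity $1-2^{-\Theta(w)}$ would normally take about $\log w$ steps per cell. But in blocks of
$\Theta(w)$ keys most columns start out close to this purity. A potential function shows
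that the impure part then shrinks geometrically \emph{from the first step on}, so the
circuit has linear size. For $r\ge\log n$, after $\Oh(\log\log n)$ steps the rest is small
enough for the Fourier transform and consists of only $\plog$ columns. We store $\Oh(\log n)$
bits for each of them.

\section{Related Results and Techniques}\label{s:related}

\para{Retrieval.}
Succinct retrieval by linear algebra goes back to Dietzfelbinger and Pagh \cite{DP} and Porat
\cite{Porat}. Dietzfelbinger and Walzer \cite{DW} reach $\Oh(\log n)$ redundant bits with
constant query time for $r=1$. Over a field with at least $2n$ elements, a square random
system with $\Oh(\log n)$ entries per row has no redundant cell at all \cite{HLYZZ}. In both
cases one has to solve a global sparse system, for which Wiedemann's algorithm \cite{Wie}
needs roughly quadratic time. Sharding reduces the time, but every shard adds redundancy.

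\para{Augmented retrieval.}
The closest precursor of our ports is due to Hu, Liang, Yu, Zhang and Zhou \cite{HLYZZ}.
They store an array together with a retrieval data structure and use its entries to make
long rows sparse. In our terms this is the gate construction for a chain of additions. They
also split buckets into a fixed and a variable part, with the fixed parts forming the array.
The idea is developed further in \cite{HKLYZZ}. We apply it to the circuit of a code with a
fast erasure decoder, in order to speed up construction, and we let the retrieval data
structure supply its own array.

\para{Coding theory.}
Writing to a memory whose stuck cells are unknown to the reader is the problem of Kuznetsov
and Tsybakov \cite{KT}. Polar codes are due to Ar{\i}kan \cite{Ari} and were applied to such
memories by Korada and Urbanke \cite{KU}. Wang and Duursma \cite{WD} analyze pruned polar
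codes, whose cost per symbol is doubly logarithmic in the inverse error probability.
Contracting potentials are a standard way to study polarization \cite{HAU}, and polar codes
have been concatenated with Reed--Solomon codes before \cite{BJE}. The transform in
Section~\ref{s:rs} is that of Lin, Chung and Han \cite{LCH}.

\section{Reed--Solomon Ports}\label{s:rs}

We identify an integer $u<2^r$ with the element of $\F$ that has the same bit string. The
\emph{value table} of a polynomial $P$ is $(P(0),\dots,P(M-1))$. Without field tables, a
field operation takes time $\Oh(\log n)$ by shifts and xors. With them, a multiplication
takes constant time.

\begin{lemma}\label{lem:rs}
Let $X_0$ be an array of $M=2^h\le\min(n,2^r)$ cells and let $0\le\varphi\le M$. One can add
$hM$ cells and define $hM+\varphi$ \emph{RS ports}, depending only on $M$ and $\varphi$, such
that the following holds.
\begin{enumerate}[(a)]
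\item A port can be read in time $\Oh(\log n)$ given $\Oh(\log^3n)$ bits of constants, and in
time $\Oh(1)$ given field tables.
\item For any targets there is a vector $X^*$ such that the added cells can be filled to meet
all targets if and only if $X_0\oplus X^*$ is the value table of a polynomial of degree less
than $M-\varphi$. Computing $X^*$ and filling the added cells take time $\Oh(M\log^2n)$.
\item If the values of any $M-\varphi$ cells of $X_0$ are prescribed, the other cells can be
filled to meet all targets in time $\Oh(M\log^4n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\tau<h$ let $W_\tau$ be the polynomial of degree $2^\tau$ with roots
$0,\dots,2^\tau-1$ and $W_\tau(2^\tau)=1$. Its roots form an $\F_2$-subspace, so it is an
$\F_2$-linear map. Let $Q_e$ be the product of the $W_\tau$ over the $1$-bits $\tau$ of $e$.
It has degree $e$.

For $1\le\tau\le h$ define an invertible linear map $\Gamma_\tau$ on $\F^M$. For each
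multiple $u$ of $2^\tau$ and each $e<2^{\tau-1}$ it replaces the entries $(x,x')$ at
positions $u+e$ and $u+2^{\tau-1}+e$ by
\[
 \bigl(x\oplus W_{\tau-1}(u)\,(x\oplus x'),\;\; x\oplus x'\bigr).
\]
The polynomial $W_{\tau-1}\oplus W_{\tau-1}(u)$ is $0$ on the first half of $[u,u+2^\tau)$ and
$1$ on the second. So if $P$ and $P'$ interpolate $X_0$ on the two halves, then
$P\oplus(W_{\tau-1}\oplus W_{\tau-1}(u))(P\oplus P')$ interpolates it on the whole interval.
By induction, $\Gamma=\Gamma_h\cdots\Gamma_1$ maps a value table to the coefficients in the
basis $Q_0,\dots,Q_{M-1}$.

Add arrays $X_1,\dots,X_h$. The ports are the entries of $X_\tau\oplus\Gamma_\tau X_{\tau-1}$
for $1\le\tau\le h$, and the last $\varphi$ entries of $X_h$. For (a), note that $W_\tau(u)$
is the xor of the constants $W_\tau(2^e)$ over the $1$-bits $e$ of $u$. By linearity it can
also be found with $\Oh(1)$ table lookups.

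The first $hM$ targets determine $X_1,\dots,X_h$ from $X_0$, and $X_h=\Gamma X_0\oplus a$,
where $a$ is the result for $X_0=0$. Let $b$ be any vector that ends in the remaining
$\varphi$ targets, and put $X^*=\Gamma^{-1}(a\oplus b)$. Then
$X_h=\Gamma(X_0\oplus X^*)\oplus b$. The remaining targets are met exactly if the last
$\varphi$ entries of $\Gamma(X_0\oplus X^*)$ vanish, which proves (b). For (c), interpolate
$X_0\oplus X^*$ on the prescribed positions and evaluate on the others.
\end{proof}

\section{The Data Structure}\label{s:ds}

It suffices to prove Theorem~\ref{thm:main} for integers $w_0\le w\le\lceil\log n\rceil$,
where $w_0$ is a large constant. Put $\delta=4^{-w}$ and $\lambda=7/8$. An absolute constant
$K$ will be fixed in Section~\ref{s:analysis}.

\subsection{Blocks and Layers}

Let $B$ be the least power of two with $B\ge300(K+2)w$. There are layers $i=i_0,\dots,i_1$,
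where $i_0=2\log B$, and layer $i$ has $2^i$ blocks. Keys are hashed uniformly to all
$N=2^{i_1+1}-2^{i_0}$ blocks. We take $i_1$ maximal such that the mean load $\mu=n/N$ is at
least $(K+2)B$. Another layer would at most triple $N$, so $\mu\le3(K+2)B$. Hence
\begin{equation}\label{eq:par}
 B^2/\mu\ge100w,\qquad NB\le n,\qquad B,\mu=\Theta(w).
\end{equation}
A block has $m=A+B$ cells, where $A=\lfloor\mu\rfloor-B/2\ge KB+1$. Cells $1,\dots,A$ are its
\emph{main} cells. The other $B$ form its \emph{window}.

\subsection{The Tree of a Layer}

Fix a layer $i$. A \emph{node} of depth $k$ is a pair $v=(J,\sigma)$. Here
$\sigma\in\{0,1\}^k$, and $J$ is one of the intervals obtained by cutting the window columns
into pieces of length $\max(1,B/2^k)$. The node describes an array $X_v$ with $2^{i-k}$ rows
and column set $J$. Its \emph{size} is $|v|=2^{i-k}|J|$. The array of the root consists of the
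windows of the layer, one per row.

The children of $v$ are $v_0=(J',\sigma0)$ and $v_1=(J',\sigma1)$ for each half $J'$ of $J$,
or for $J'=J$ if $|J|=1$. For $u<2^{i-k-1}$ and $j\in J'$ consider the four cells
\[
 x=X_v[u,j],\quad x'=X_v[u+2^{i-k-1},j],\quad y_0=X_{v_0}[u,j],\quad y_1=X_{v_1}[u,j].
\]
We declare $y_0$ free if at least one of $x,x'$ is free, and $y_1$ free if both are.
Otherwise they are stuck. The children together thus have as many free cells and as many
stuck cells as $v$. The \emph{gate ports} of $y_0$ and $y_1$ are
\begin{equation}\label{eq:gates}
 y_0\oplus x\oplus x'\qquad\text{and}\qquad y_1\oplus x'.
\end{equation}

Let $k^*=\max(0,\lceil\log n\rceil-r)+\lceil30\log\log n\rceil$, so that
$\lambda^{k^*}\le\log^{-5}n$. Call the layer \emph{algebraic} if
$\min(r,w)\ge\frac1{400}\log n$ and $k^*\le i-\log B$. Its depth limit $k_i$ is $k^*$ if it is
algebraic and $i-\log B$ otherwise. In both cases $\log B\le k_i\le i-\log B$. So all sizes
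are multiples of $B$, and nodes of depth $k_i$ have a single column.

A node is \emph{mixed} if it is the root, or if it has more than $\delta|v|$ free cells and
more than $\delta|v|$ stuck cells. We grow a tree from the root, with five kinds of nodes.
\begin{itemize}
\item A mixed node of depth less than $k_i$ is \emph{inner}. Its children belong to the tree.
Its array is stored, and unless it is the root it has gate ports.
\item A mixed node of depth $k_i$ in an algebraic layer is an \emph{RS leaf}. Its array is
stored and it has gate ports. We also apply Lemma~\ref{lem:rs} to the array, with $\varphi$
the number of its free cells. This is possible because $2^{i-k^*}\le2^r$.
\item A mixed node of depth $k_i$ in any other layer is an \emph{abandoned leaf}. It has size
$B$, is not stored and has no ports.
\item A non-root node with at most $\delta|v|$ free cells is a \emph{stuck leaf}. It is not
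stored and has no ports.
\item A non-root node with at most $\delta|v|$ stuck cells is a \emph{free leaf}. It is not
stored, but it has gate ports. In these its own cells are read as zero.
\end{itemize}
The tree depends only on the hash values, not on $f$ or on the targets.

\begin{lemma}\label{lem:write}
For any targets, the cells of a layer can be filled so that the equations of its retained
keys hold and all ports meet their targets, except possibly the gate ports of stuck cells in
free leaves. Apart from back substitution and Lemma~\ref{lem:rs}(c), the time is linear in
the total size of the nodes.
\end{lemma}
\begin{proof}
We define a procedure $\mathrm{write}(v,j)$. It is given values for the stuck cells in column
$j$ of $v$ and extends them to the whole column. At an RS leaf it uses Lemma~\ref{lem:rs}(c).
At any other leaf it sets the free cells to zero.

At an inner node, let $a_0,a_1$ be the targets of the expressions \eqref{eq:gates}, taken to
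be zero if the child has no ports. For each pair in which $x$ and $x'$ are both stuck,
prescribe $y_0=a_0\oplus x\oplus x'$. These are exactly the stuck cells in column $j$ of
$v_0$, so we can call $\mathrm{write}(v_0,j)$. This fixes $x\oplus x'=a_0\oplus y_0$ for every
pair. Hence $x'$ is now determined whenever at least one of $x,x'$ is stuck. For these pairs
prescribe $y_1=a_1\oplus x'$, and call $\mathrm{write}(v_1,j)$. Finally set
$x'=a_1\oplus y_1$ and $x=a_0\oplus y_0\oplus x'$ for all pairs. This agrees with the given
values and meets both targets.

For $j=m,\dots,A+1$, compute the stuck cells in column $j$ of the root by back substitution
and call $\mathrm{write}(\mathrm{root},j)$. Then compute the main cells, setting the free ones
to zero. The only remaining discrepancy is that a query reads a free leaf as zero. This can
be wrong only at its stuck cells.
\end{proof}

\begin{lemma}\label{lem:count}
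Suppose the root of layer $i$ has $s$ stuck cells and the tree has $a$ abandoned leaves. Then
the number of cells stored for the tree, including the root and the cells added by
Lemma~\ref{lem:rs}, exceeds the number of its ports by at most $s+\delta2^iB+aB$.
\end{lemma}
\begin{proof}
Each stored cell outside the root comes with one port. In addition, a free leaf has $|v|$
ports and an RS leaf has one port per free cell. The root has $s$ stuck cells, and as many
free cells as all leaves together. The excess is therefore at most $s$ plus the number of
free cells in stuck and abandoned leaves. The sizes of the leaves sum to $2^iB$.
\end{proof}

\subsection{Lodging and Queries}\label{ss:query}

Arrays are laid out row by row. Within a row, a column is placed at the bit reversal of its
offset in $J$. The two halves of $J$ then occupy the even and the odd positions of the array,
each in the order used by the children. A \emph{chunk} consists of the gate ports of $B$
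consecutive cells of a node, starting at a multiple of $B$. It is the xor of at most three
strings. Each string consists of $B$ consecutive stored cells, or of every second one among
$2B$ consecutive stored cells.

Number the $c$ chunks of layer $i>i_0$ by depth, then by node, then by position. Number its
$c'$ RS ports separately, leaf by leaf. Block $u\in\{0,\dots,2^{i-1}-1\}$ of layer $i-1$ is
assigned the chunks $uK,\dots,uK+K-1$ and RS port $u$, as far as they exist. These are at
most $KB+1\le A$ ports. As many main cells of the block are \emph{lodged} in them: their
values become the targets and the cells are not stored. The other main cells are stored
consecutively. The blocks before $u$ have $B\min(uK,c)+\min(u,c')$ lodged cells, so addresses
take constant time to compute. Ports that receive no main cell, including all ports of layer
$i_0$, are \emph{unused} and get target zero.

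\para{Construction.}
Compute all echelon forms and trees. Apply Lemma~\ref{lem:write} to the layers
$i_0,i_0+1,\dots,i_1$ in this order, so that the targets of a layer are known when its turn
comes. Let $S'$ consist of the dropped keys and the retained keys of blocks with a cell lodged
in a port that misses its target. Finish with Lemma~\ref{lem:repair}. No port reads a main
cell, so a missed target affects only one block, and the result is correct on all of $S$.

\para{Metadata.}
For each layer and each node we store $\Oh(\log n)$ bits: kind, addresses, parent, position
among the siblings, port numbers and $\varphi$. For each layer and depth we list the nodes
that have gate ports. Nodes of equal depth have equal size. A chunk is therefore located by a
predecessor search among $\Oh(\log n)$ numbers and a division. A fusion tree \cite{FW} does the
search in constant time, and likewise finds the layer of a block.

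\para{Query.}
A query that is not flagged reads the stored cells of its block and at most $K$ chunks, and
xors the cells selected by $c(x)$. We let the hash function produce the bits of $c(x)$ in
storage order. If $r\ge\frac1{400}\log n$, working cell by cell takes time
$\Oh(w)=\Oh(\frac{rw}{\log n})$. Otherwise we process $\Theta(\frac{\log n}r)$ cells at a time.
For this we use tables of $\sqrt n\plog$ bits that extract every second cell and that xor the
cells selected by a mask. The query may also need one RS port. Finding it by binary search
and reading it take time $\Oh(\log n)$, and RS ports exist only if
$\frac{rw}{\log n}=\Omega(\log n)$. The query time is $\Oh(1+\frac{rw}{\log n})$ in all cases.

\section{Analysis of Slack Recycling}\label{s:analysis}

\subsection{Proof of Theorem~\ref{thm:main}}

The proof rests on the following lemma, which we establish in Section~\ref{ss:size}.

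\begin{lemma}\label{lem:size}
There is an absolute constant $C_1$, independent of $K$, and for each layer $i$ a set of
\emph{critical} nodes, independent of the hash values, such that for all $k\le k_i$:
\begin{enumerate}[(a)]
\item The critical nodes of depth $k$ have total size at most $C_1\lambda^k2^iB$.
\item The non-critical mixed nodes of depth $k$ have expected total size at most
$C_1\delta\lambda^k2^iB$.
\end{enumerate}
\end{lemma}

We set $K=\lceil16C_1\rceil$, and write $\Delta$ for any bound of the form
$(1+n/2^r)^{0.81}\plog$.

\para{Unused ports.}
Layer $i$ has at most $\sum_{v\text{ inner}}|v|/B$ chunks. The critical nodes contribute at
most $8C_12^i\le K2^{i-1}$ to this sum, and layer $i-1$ can use $K2^{i-1}$ chunks. By (b), the
expected number of unused gate ports is $\Oh(\delta2^iB)$.

An RS leaf has at most $2|v|\log n$ RS ports. The critical RS leaves thus have at most
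$2C_1\lambda^{k^*}2^iB\log n\le2^{i-1}$ of them, and layer $i-1$ can use $2^{i-1}$. The other
RS leaves have at most $\delta2^{i-1}$ in expectation. Layer $i_0$ has $\plog$ ports. In total
we expect $\Oh(\delta n)+\plog$ unused ports.

\para{Nodes.}
A node of depth $k$ has size at least $2^{i-k}$. So we expect at most $2C_1B(2\lambda)^k$ mixed
nodes of depth $k$. A node has at most four children and $2\lambda=7/4<2^{0.8074}$, so the tree
has $\Oh(B\,2^{0.8074k_i})$ nodes in expectation. We charge $\Oh(Br+\log n)$ bits to each node,
which covers the metadata and the term $aB$ in Lemma~\ref{lem:count}.

If $\min(r,w)\ge\frac1{400}\log n$, then $k_i\le k^*$ for all $i$, and the expected charge is
$\Delta$. In any case it is at most $n^{0.8074}\plog$. If $r<\frac1{400}\log n$, then
$(n/2^r)^{0.81}\ge n^{0.8079}$, so $\Delta$ covers this charge and also the tables of
Section~\ref{ss:query}. If $w<\frac1{400}\log n$, the charge is $\Oh(\delta n)$.

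\para{Space.}
The number of lodged cells is the number of ports minus the number of unused ports. The blocks
have at most $n$ stuck cells in total. By Lemma~\ref{lem:count}, the number of stored cells is
therefore at most
\[
 n+\#\text{free main cells}+\delta NB+B\cdot\#\text{abandoned leaves}+\#\text{unused ports}.
\]
Claim~\ref{cl:profile}(c) below shows that we expect $\Oh(\delta n)$ free main cells and
$\Oh(\delta n)$ dropped keys. At most $\delta NB\le\delta n$ ports miss their target, and each
affects at most $m$ retained keys. So the expected size of $S'$ is $\Oh(w\delta n)$, and
Lemma~\ref{lem:repair} adds an expected $\Oh(w^2\delta nr+\log n)$ bits.

The redundancy is thus bounded by a non-negative random variable of expectation
$\Oh(w^24^{-w}nr)+\Delta$. With probability at least $\frac12$ it is at most twice that, which
is at most $2^{-w}nr+\Delta$ for $w\ge w_0$. Otherwise we start over.

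\para{Time.}
A row fits into $\Oh(1)$ words, so elimination and back substitution take time $\Oh(nw)$. By
Lemma~\ref{lem:size} all nodes together have expected size $\Oh(n)$, and all RS leaves together
have expected size $\Oh(n/\log^5n)$. Hence \emph{all other steps take expected time $\Oh(n)$}.
The query time was bounded in Section~\ref{ss:query}.\qed

\subsection{Proof of Lemma~\ref{lem:size}}\label{ss:size}

All constants in this subsection are independent of $K$. In the \emph{Poisson model} the
blocks receive independent $\mathrm{Po}(\mu)$ numbers of keys.

\begin{claim}\label{cl:poisson}
An event that depends on the rows of at most $N/2$ fixed blocks has probability at most $C_0$
times its probability in the Poisson model, for an absolute constant $C_0$.
\end{claim}
\begin{proof}
The true distribution is the Poisson model conditioned on a total of $n$ keys. This condition
has probability $\Omega(n^{-1/2})$. Given the contents of the fixed blocks it has probability
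$\Oh(n^{-1/2})$, because the number of other keys is Poisson with mean at least $n/2$.
\end{proof}

Let $p_j$ be the probability that cell $j$ of a block is free in the Poisson model.

\begin{claim}\label{cl:profile}
\begin{enumerate}[(a)]
\item $p_1\le p_2\le\dots\le p_m$.
\item Let $d=|j-\mu|$. Then $3e^{-d^2/(12\mu)}$ bounds $p_j$ if $j\le\mu$, and bounds $1-p_j$
if $j>\mu$.
\item In the true distribution, a given main cell is free with probability $\Oh(\delta)$, and
a given key is dropped with probability $\Oh(\delta)$.
\end{enumerate}
\end{claim}
\begin{proof}
Given the number $Y$ of keys, the columns are independent and uniform in $\F_2^Y$. Column $j+1$
lies in the span of the first $j-1$ columns with probability $p_j$, which gives (a).

Given $Y$, cell $j$ is free with probability at most $2^{j-1-Y}$. It can be stuck only if a
non-zero vector is orthogonal to the first $j-1$ columns, which has probability at most
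$2^{Y-j+1}$. Since $d\le\mu$, each of the events $Y\le\mu-d/2$ and $Y\ge\mu+d/2$ has
probability at most $e^{-d^2/(12\mu)}$ by a Chernoff bound. Outside the relevant event, the
relevant conditional probability is at most $2\cdot2^{-d/2}\le2e^{-d^2/(12\mu)}$. This gives (b).

A main cell has $d\ge B/2$, and $e^{-B^2/(48\mu)}\le\delta$ by \eqref{eq:par}. So (b) and
Claim~\ref{cl:poisson} give the first part of (c). A key shares its block with more than
$\mu+B/4$ others with probability at most $e^{-B^2/(48\mu)}\le\delta$. Otherwise its row lies
in the span of theirs with probability at most $2^{\mu+B/4-m}\le2^{1-B/4}\le\delta$.
\end{proof}

In the Poisson model, different rows of a node depend on disjoint sets of blocks. So a cell in
column $j$ of a node $(J,\sigma)$ is free with probability $z_{j,\sigma}$, where
$z_{j,\sigma}=p_j$ for the empty string $\sigma$ and
\[
 z_{j,\sigma0}=2z_{j,\sigma}-z_{j,\sigma}^2,\qquad z_{j,\sigma1}=z_{j,\sigma}^2 .
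\]
Put $\alpha=0.45$. For $0<z<1$ let $\ell(z)=\log\frac1{z(1-z)}\ge2$ and
\[
 \psi(z)=2^{-\ell(z)/2}+\eta\,\ell(z)^{-\alpha},\qquad\psi(0)=\psi(1)=0 .
\]
The first term is the usual potential $\sqrt{z(1-z)}$. The second is still of order
$w^{-\alpha}$ at $z=\delta^2$, which is also the order of its initial average over the window.

\begin{claim}\label{cl:contract}
For a small enough constant $\eta>0$ we have
$\frac12\bigl(\psi(z^2)+\psi(2z-z^2)\bigr)\le\lambda\psi(z)$ for all $z\in[0,1]$.
\end{claim}
\begin{proof}
By the symmetry $z\mapsto1-z$ we may assume $0<z\le\frac12$. Write $y=z(1-z)$ and
$\ell=\ell(z)$. The two maps multiply $y$ by $z(1+z)$ and by $(1-z)(2-z)$. By Cauchy--Schwarz
the square roots of these factors sum to at most $\sqrt3$. So the first term of $\psi$ is on
average multiplied by at most $\sqrt3/2<\lambda$.

The two factors are at most $3y$ and $2$. Hence $\ell(z^2)\ge2(\ell-1)$ and
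$\ell(2z-z^2)\ge\ell-1$. So the second term is on average multiplied by at most
$\frac12(1+2^{-\alpha})(1-1/\ell)^{-\alpha}$. This is always at most $2$. Since
$\frac12(1+2^{-\alpha})<0.867$, it is at most $\lambda$ when $\ell$ is at least some constant
$\ell_0$. For $\ell<\ell_0$ the gain in the first term pays for the second, provided that
$2\eta\le(\lambda-\sqrt3/2)\,2^{-\ell_0/2}$.
\end{proof}

Let $j$ be a window column and $d=|j-\mu|\le B$. By Claim~\ref{cl:profile}(b) we have
$\ell(p_j)\ge\max(2,\frac{d^2}{12\mu}-2)\ge\frac{d^2}{24\mu}$. Also $\psi=\Oh(\ell^{-\alpha})$.
Summing over the window and using $2\alpha<1$ and \eqref{eq:par},
\[
 \sum_j\psi(p_j)=\Oh\Bigl(1+\sum_{d=1}^{B}(\mu/d^2)^\alpha\Bigr)
 =\Oh\bigl(1+B(\mu/B^2)^\alpha\bigr)=\Oh(Bw^{-\alpha}).
\]
Let $g(z)=\min\{1,\min(z,1-z)/\delta^2\}$. Then $g=\Oh(w^\alpha\psi)$. Indeed, if
$\ell(z)\le8w$ then $w^\alpha\psi(z)\ge\eta8^{-\alpha}$. Otherwise
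$g(z)\le2^{1-\ell(z)+4w}\le2\cdot2^{-\ell(z)/2}$. Applying Claim~\ref{cl:contract} $k$ times,
the powers of $w$ cancel and we get
\begin{equation}\label{eq:g}
 \sum_{\sigma\in\{0,1\}^k}\sum_j g(z_{j,\sigma})=\Oh(2^k\lambda^kB).
\end{equation}

It remains to pass from columns to nodes. Call $v=(J,\sigma)$ \emph{low} if
$z_{j,\sigma}\le\frac12$ for all $j\in J$, and \emph{high} if $z_{j,\sigma}>\frac12$ for all
$j\in J$. Put $G_v=\max_{j\in J}g(z_{j,\sigma})$ if $v$ is low or high and not the root. Put
$G_v=1$ otherwise. We call $v$ \emph{critical} if $G_v=1$.

Fix $\sigma$ of length $k$. If $|J|=1$ then $G_v=g(z_{j,\sigma})$. Suppose $|J|=B/2^k>1$. By
Claim~\ref{cl:profile}(a), $z_{j,\sigma}$ is non-decreasing in $j$. So the low nodes come first,
then at most one node that is neither low nor high, then the high nodes. For each low node
except the last, $G_v$ is at most every value of $g$ in the next node. For each high node
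except the first, it is at most every value of $g$ in the previous node. In both cases
\[
 \sum_J G_{(J,\sigma)}|J|\;\le\;3B/2^k+\sum_jg(z_{j,\sigma}).
\]
Multiply by $2^{i-k}$, sum over $\sigma$ and use \eqref{eq:g}. This gives
$\sum_vG_v|v|=\Oh(\lambda^k2^iB)$ over the nodes of depth $k$, which implies (a).

A non-critical node $v$ is low or high. Suppose it is low. Each of its cells depends on
$2^k\le N/2$ blocks, so by Claim~\ref{cl:poisson} it is free with probability at most
$C_0\delta^2G_v$. By Markov's inequality $v$ is mixed with probability at most $C_0\delta G_v$.
For a high node, argue in the same way with stuck cells. Summing over $v$ gives (b).\qed

\section{Analysis for Long Values}\label{s:long}

In this section $\log n\le r=\Oh(\log n)$.

\subsection{Proof of Theorem~\ref{thm:long}}

We may assume that $t$ is an integer and at least a large constant.

\para{The case $t>\frac1{20}\log\log n$.}
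Theorem~\ref{thm:main} with $w=t+\lceil\log r\rceil=\Oh(t)$ gives the first statement.

For the second, only the work inside the blocks has to be accelerated. Replace $c(x)$ by
$(1,\xi,\dots,\xi^{m-1})$ for a random $\xi=\xi(x)\in\F$. A block then holds the coefficients of
a polynomial, and a query evaluates it in time $\Oh(w)$. Each block retains as many keys with
distinct points $\xi$ as possible, but at most $m$. If it retains $Y$ keys, then cells
$1,\dots,Y$ are stuck and the others are free.

The analysis used the rows only through Claim~\ref{cl:profile} and the independence of the
blocks. In the Poisson model, the number of distinct points in a block is binomial with mean
$2^r(1-e^{-\mu/2^r})\in[\mu-1,\mu]$, and $p_j$ is the probability that it is less than $j$. So
(a) is clear, and (b) follows from Chernoff bounds. In (c), the probability of being dropped
grows by at most $\mu/2^r\le\mu/n$. This adds $\Oh(\log n)$ keys to $S'$ in expectation, at a cost
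of $\plog$ bits.

When the first stuck cell of a block is needed, all its free cells are known. One multipoint
evaluation and one interpolation then give all its stuck cells with $\Oh(m\log^3m)$ operations.
The only inversions are those of the Lagrange denominators, which depend only on the hash
values. We compute them beforehand for all blocks at once, with one inversion and $\Oh(n)$
further multiplications, using prefix products. The expected total time is
$\Oh(n\log^3w)=\Oh(n(\log\log n)^3)$.

\para{The case $t\le\frac1{20}\log\log n$.}
Here it suffices to combine sparse square systems \cite{DP} with tabulated shards \cite{Porat}.
Let $s=4^t\le\log^{1/10}n$ and hash the keys to $\lceil n/s\rceil$ shards. A shard with
$Y\in[s/2,2s]$ keys tries up to $s$ seeds. A seed defines a binary $Y\times Y$ matrix with one row
per key. Its entries are $1$ independently with probability $p$, a power of two in
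$[16t/s,32t/s]$. The seed is accepted if the matrix is invertible and all rows have weight at
most $400t$.

Cooper \cite{Coo} showed that the probability of invertibility tends to $0.288\ldots$ whenever
$Y\min(p,1-p)-\ln Y\to\infty$. With a Chernoff bound for the weights, a seed is accepted with
probability at least $\frac14$. A successful shard stores the $Y$ cells of its solution. A query
xors at most $400t$ of them, and gives up if its row is heavier.

The keys of all other shards, $ne^{-\Omega(s)}$ in expectation, go to a minimal perfect hash
table at $\Oh(1)$ redundant bits each. Seeds and failure flags take $\Oh(t)$ bits per shard. To
locate a shard, we write the numbers of stored cells in unary and support constant-time select
with $\Oh(nt/s+n\log\log n/\log n)$ bits \cite{RRR}. The expected redundancy is $\Oh(n2^{-t})$,
and we start over if it exceeds twice its bound.

A matrix has $o(\log n)$ bits, so table lookups produce rows from hash bits and invert matrices.
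To apply an inverse, cut the values into $\Oh(1)$ pieces of at most $\frac14\log n$ bits. For each
piece, pad the shard's data to $2s$ words of $2s$ equally long fields. Transpose this array of
fields by recursive block swaps, using $\Oh(s\log s)$ word operations. Each word now holds the
same bit positions of all values, so one lookup multiplies it by the inverse. Then transpose
back. The tables take $\Oh(\sqrt n)$ bits. The expected time is $\Oh(nt)=\Oh(n\log\log n)$, which
proves both statements.\qed

\subsection{Proof of Theorem~\ref{thm:few}}

We omit the trees, let the layers shrink doubly exponentially, and solve for all window columns
of a layer together. It is then enough to store one count per layer.

\para{Layers.}
This time layer $1$ is the largest. Let $s_1=T$ and $s_{i+1}=2s_i^{7/6}$. For $i\ge2$ put
$\nu_i=nT/(2s_i)$, and let $L$ be the first index with $\nu_L\le n^{1/3}$. Put
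$\nu_1=n-\nu_2-\dots-\nu_L\ge n/2$. A key is hashed to layer $i$ with probability $\nu_i/n$. Let
$n_i$ be the number of keys in layer $i$. We have $L=\Oh(\log\frac{\log n}{\log T})$. For $i<L$ we
have $s_i\le n^{0.77}$ and $\nu_{i+1}\ge\nu_i/(4s_i^{1/6})$, and so $\nu_L\ge n^{1/5}$.

Layer $L$ is a single block of $n_L$ main cells. A layer $i<L$ has $M$ blocks, where $M$ is the
power of two for which $\mu=\nu_i/M$ lies in $[s_i^{1/3}\log^4n,\,2s_i^{1/3}\log^4n)$. Each of
its blocks has $B=\lceil C\sqrt{\mu\log n}\rceil$ window cells and $A=\lfloor\mu-B/2\rfloor$ main
cells, for a large constant $C$. Write $m=A+B$. By Chernoff bounds, with probability $1-o(1)$
every such block has between $A$ and $m$ keys, and $\nu_L/2\le n_L\le2\nu_L$. We assume this from
now on. A key picks $d=\lceil C\log n\rceil$ cells of its block independently and uniformly, each
with a uniform coefficient from $\F$. Its query returns the resulting linear combination.

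\para{Ports and space.}
Fix $i<L$. If block $u$ has $Y_u$ keys, call $m-Y_u\le B$ of its window cells \emph{spare}. We
choose them by running cyclically through the window columns, block after block. The number
$\varphi_j\le M$ of spare cells in column $j$ then depends only on their total $Mm-n_i$. Apply
Lemma~\ref{lem:rs} to each window column with $\varphi=\varphi_j$. The number of ports is at most
\[
 2BM\log n=\Oh\bigl(\nu_i\log^{3/2}n/\sqrt\mu\bigr)=o(\nu_is_i^{-1/6})=o(\nu_{i+1}).
\]
So we can lodge a main cell of layer $i+1$ in every port. Layer $i$ has exactly $n_i$ more cells
than ports. Hence exactly $n$ cells are stored in total. Besides these we store $\Oh(1)$ numbers
per layer, which gives redundancy $\Oh(L\log n)$. Ports are located by arithmetic and read in
constant time, so a query takes time $\Oh(\log n)$.

\para{Solvability.}
We solve the layers in the order $L,\dots,1$. By Lemma~\ref{lem:rs}(b), the unknowns of a layer
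are its main cells and the coefficients of one polynomial $P_j$ of degree less than $M-\varphi_j$
per window column. This makes $n_i$ unknowns for $n_i$ linear equations, and the matrix does not
depend on the targets.

A block with $Y$ keys and $m$ cells has exactly $Y\ge m/2$ cells that are not spare. This includes
the block of layer $L$, where $Y=m$. Suppose the keys cannot be matched perfectly to these cells
along their picks. By Hall's theorem there are $a$ keys and $b$ such cells, with $a,b\ge1$ and
$a+b=Y+1$, such that none of these keys picks any of these cells. Since $\max(a,b)\ge m/4$, this
has probability at most
\[
 \sum_{a+b=Y+1}\binom Ya\binom Yb e^{-dab/m}\le\sum_{a+b=Y+1}\bigl(n^2e^{-d/4}\bigr)^{\min(a,b)}
 \le n^{-2}.
\]
So with probability $1-o(1)$ all blocks have such a matching.

Set the coefficients to $1$ on the matchings and to $0$ elsewhere. The equations then prescribe
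all main cells and $M-\varphi_j$ values of each $P_j$, and have a unique solution. Hence the
determinant is a non-zero polynomial in the coefficients. It is linear in the coefficient vector
of each key. If we substitute these random vectors one at a time, it stays non-zero with
probability at least $1-2^{-r}$ in each step. All layers are therefore non-singular with
probability at least $(1-1/n)^n-o(1)\ge\frac14$.

\para{Time.}
Gaussian elimination solves layer $L$ in time $\Oh(n)$. In any other layer, we eliminate the main
cells block by block in time $M\mu^3\plog$. Number the window columns $1,\dots,B$. For a
non-singular system, at most $MB$ conditions remain. Each has the form
$\bigoplus_{j=0}^Be_jP_j(u)=0$ with known $e_j\in\F$, where $u$ is a block and $P_0=1$.

If we let all of $P_0,\dots,P_B$ range over arbitrary polynomials, the solutions form a module
over the polynomial ring. Define the shifted degree of a tuple as the maximum of $\deg P_0$ and
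the numbers $\deg P_j-(M-\varphi_j-1)$ for $j\ge1$. For any shifts, the algorithm of Jeannerod,
Neiger, Schost and Villard \cite{JNSV} computes a reduced basis of such a module, here with
$B^2\cdot MB\plog$ field operations. In a reduced basis, every element of the module is a
combination of basis elements of no larger shifted degree. Our solution has shifted degree $0$ and
$P_0=1$. So some basis element has shifted degree at most $0$ and a non-zero constant $P_0$.
Scaling it gives the solution, and back substitution gives the main cells.

The time per layer is $\nu_i\mu^2\plog\le nT\plog$. If any step fails we start over.\qed

\section{Conclusion and Future Work}

For values of at least $\log n$ bits, the optimal trade-off between query time and redundancy is
compatible with near-linear construction, up to a polylogarithmic number of bits. Two questions
remain. The first is whether the construction time can be made linear. In the polynomial variant
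of Theorem~\ref{thm:long}, only the evaluation and interpolation within blocks take longer. The
second is whether the additive term can be made polylogarithmic for short values. Our
Reed--Solomon leaves have at most $2^r$ cells, so this calls for a counterpart of
Lemma~\ref{lem:rs} over small fields.

\end{document}
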